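\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title[Deformation in the large of elliptic bundles]
{Deformation in the large of elliptic bundles over two-dimensional tori:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
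Catanese and Frediani proved that, under certain conditions on the
characteristic class, the principal elliptic bundles over two-dimensional
complex tori fill a connected component of Teichm\"uller space. We give a
self-contained proof which uses no Kuranishi theory and no study of singular
fibres. Openness comes from a cup product in $H^1(\hol_X)$, and closedness from
a bound on the area of the fibres. The only hypothesis needed is that the two
components of the characteristic class be linearly independent.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented manifold, and let $\sC(M)$ be the space of
complex structures inducing its orientation, with the $C^\infty$ topology. Two
structures are {\bf isotopic} if they differ by an element of the identity
component $\Diff^0(M)$ of the diffeomorphism group. The isotopy classes form
the Teichm\"uller space $\mathfrak T(M)=\sC(M)/\Diff^0(M)$. A basic task of
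moduli theory is to decide whether an explicit family of complex manifolds
exhausts a connected component of $\mathfrak T(M)$.

For complex tori the answer is positive, by a theorem of Catanese
(\cite{cat02}, \cite{cat04}), although a real torus may carry other complex
structures as well (\cite{som75}). The next case to consider is that of
principal torus bundles over tori, and we are concerned here with base
dimension two and fibre dimension one.

Put $Y=\R^4/\Z^4$ and $T=\R^2/\Z^2$, with their standard orientations. A smooth
principal $T$-bundle $p:M\to Y$ is classified by an alternating form
\[
A=(A_1,A_2):\Z^4\times\Z^4\to\Z^2,
\]
which also describes the commutators in $\pi_1(M)$. Let
$\sF_A\subset\mathfrak T(M)$ be the set of classes of those complex structures
which make $p$ a holomorphic principal bundle, for some translation invariant
complex structures on $Y$ and on $T$. As in \cite[Definition 3.1]{cf05}, the
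latter are required to induce the fixed orientations.

The main theorem of Catanese and Frediani is the following.

\medskip
\noindent{\bf Theorem 4.13 of \cite{cf05}.}
{\em Suppose that $A$ is non degenerate, that its image has dimension $2$, and
that the Pfaffian of $\mu_1A_1+\mu_2A_2$ vanishes for some real
$(\mu_1,\mu_2)\ne(0,0)$. Then $\sF_A$ is a connected component of
$\mathfrak T(M)$.}
\medskip

To prove openness they compute $H^1(\Theta_X)$ and the Kodaira--Spencer map of
the complete Appell--Humbert family, and show that this family has a smooth base
and is versal. The condition on the Pfaffian enters here. For closedness they
appeal to Theorem 6.17 of \cite{cat04}.

Rollenske \cite{rol09a} later showed, within a general theory of nilmanifolds,
that the class of these bundles is stable under deformation in the large without
the first and the third hypothesis. His argument combines the computation of
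Dolbeault cohomology by invariant forms (\cite{cfgu}, \cite{cofi}), the theorem
that the Kuranishi family then consists of invariant structures
(\cite{rol09b}), an analysis of the complex structures on the Lie algebra, and a
theory of Albanese quotients in families. The first ingredient has recently been
extended to all complex nilmanifolds in \cite{hst}. Wehler (\cite{weh26a},
\cite{weh26b}) has described the Teichm\"uller spaces of invariant structures in
detail, referring to \cite{rol09a} for the fact that they are unions of
components.

The purpose of this note is to give a direct proof which needs none of these
results. It applies at once in the following generality.

\medskip
\noindent{\bf Main Theorem \ref{main}.}
{\em If the image of $A$ has dimension $2$, that is, if $A_1$ and $A_2$ are
linearly independent, then $\sF_A$ is a connected component of
$\mathfrak T(M)$.}
\medskip

In view of \cite{rol09a}, our contribution is the proof and not the weakening of
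the hypotheses. It consists of two arguments.

{\em Openness} (Proposition \ref{open}). If a small deformation $X'$ of a bundle
$X$ had fewer than two independent closed holomorphic $1$-forms, one of the
exact forms $A_1,A_2$ would give a non trivial quadratic relation in
$H^1(\hol_{X'})$. Such a relation would pass to $X$, where there is none.

{\em Closedness} (Proposition \ref{closed}). Along a convergent sequence of
bundles, the holomorphic volume forms normalize the vertical vector fields and
bound the area of the fibres. Hence these fields have bounded non zero periods.
The corresponding closed orbits are not contractible, so the limit field has no
zero. This says that the limit Albanese map is a submersion.

The only analysis required is Hodge theory for $\dbar$, with the basic elliptic
estimate. Section 2 collects what we need about Albanese maps. Section 3 shows
that $\sF_A$ is connected and provides the isotopies which a statement about
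$\mathfrak T(M)$ requires. Section 4 contains the two arguments above.

Several ideas are borrowed. The plan of following the Albanese map to the limit
is Catanese's, and Lemmas \ref{kod} and \ref{alb} are versions of Lemmas
2.2--2.4 of \cite{cat04}, the first two of which go back to Kodaira. Limits of
nowhere vanishing holomorphic forms are a familiar tool; compare \cite{at} for
parallelizable manifolds. The use of non contractible orbits to exclude fixed
points comes from the theory of torus actions on aspherical manifolds
(\cite{cr}). The straightening of the fibres in Proposition \ref{normal} follows
an idea of Earle and Eells \cite{ee}. The use of self-dual $2$-forms in Lemma
\ref{conn} is in the spirit of the work of Ketsetzis and Salamon \cite{ks} on
the Iwasawa manifold.

\section{The underlying manifold and its Albanese maps: preliminaries}

From now on $A_1$ and $A_2$ are linearly independent. We view them as constant
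real $2$-forms on $Y$, and we identify forms on $Y$ with their pull-backs under
$p$. Let $y_1,\dots,y_4$ be the linear coordinates on $Y$, and let $H$ be the
complex span of $dy_1,\dots,dy_4$.

With a suitable sign convention for the characteristic class, $p$ has a
connection form $\theta=(\theta_1,\theta_2)$ such that
\[
d\theta_1=A_1,\qquad d\theta_2=A_2 .
\]
We shall use two topological facts. Since $\pi_2(Y)=0$, the fundamental group of
a fibre injects into $\pi_1(M)$. Moreover the last map in the exact sequence
\[
0\to H^1(Y,\C)\to H^1(M,\C)\to H^1(T,\C)\to H^2(Y,\C)
\]
sends a basis to $A_1,A_2$. It is therefore injective, and $H^1(M,\C)=H$.

A translation invariant complex structure on $Y$ is determined by its space $W$
of constant $(1,0)$-forms, which can be any subspace with
$H=W\oplus\overline W$. We write $Y_W$ for the resulting complex torus. If
$\omega_1,\omega_2$ is a basis of $W$, we put $\sigma=\omega_1\wedge\omega_2$.
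We denote by $\sT_2$ the set of those $W$ which induce the given orientation,
i.e., for which $\int_Y\sigma\wedge\bar\sigma>0$. Likewise $\sT_1$ is the upper
half plane, and for $\tau\in\sT_1$ the coordinate $t_1+\tau t_2$ makes $T$ into
the elliptic curve $T_\tau=\C/(\Z+\tau\Z)$.

For $J\in\sC(M)$ let $S(J)$ be the space of closed $(1,0)$-forms on $(M,J)$, and
let $W(J)\subset H$ be the space of their cohomology classes.

\begin{lem}\label{kod}
The map $S(J)\oplus\overline{S(J)}\to H^1(M,\C)=H$ is injective. In particular
$W(J)\cap\overline{W(J)}=0$ and $\dim W(J)\le2$. Moreover $W(J)$ is the kernel
of
\[
\pi_J:H\to H^{0,1}(M,J),\qquad h\mapsto[h^{0,1}].
\]
\end{lem}

\begin{proof}
If $\alpha+\bar\beta=df$ with $\alpha,\beta\in S(J)$, then
$\dbar\partial f=\dbar\alpha=0$. By the maximum principle $f$ is constant, so
$\alpha=\beta=0$. For the last assertion, note that $h^{0,1}=\dbar f$ holds
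exactly when $h-df\in S(J)$.
\end{proof}

Fix a point $x_0\in M$, and suppose that $\dim W(J)=2$. Then the class of $dy_k$
has a unique representative $dy_k+df_k$ in $S(J)\oplus\overline{S(J)}$, where
$f_k$ is a real function vanishing at $x_0$. The {\bf Albanese map}
\[
a_J=p+(f_1,\dots,f_4):(M,J)\to Y_{W(J)}
\]
is holomorphic, because it pulls $W(J)$ back to $S(J)$.

Conversely, let $a:(M,J)\to Y_W$ be holomorphic and homotopic to $p$. Then
$a^*W\subset S(J)$, and $a^*h$ represents $h$ for all $h\in H$. Hence
$W(J)=W$, and $a$ differs from $a_J$ by a translation. We call this the
uniqueness of the Albanese map.

Whenever $J_n\to J$ in $\sC(M)$, we choose Hermitian metrics for the $J_n$ which
converge to one for $J$, and use them to form adjoints and $L^2$ norms. Unless
otherwise stated, convergence is in the $C^\infty$ topology.

\begin{lem}\label{cpt}
Let $J_n\to J$, and let $\alpha_n$ be forms of type $(r,s)$ for $J_n$, bounded
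in $L^2$. Suppose that $\dbar_n^*\alpha_n=0$ and that the forms
$\dbar_n\alpha_n$ are bounded in every $C^k$ norm. Then a subsequence of
$(\alpha_n)$ converges to a form of type $(r,s)$ for $J$.
\end{lem}

\begin{proof}
The operators $D_n=\dbar_n+\dbar_n^*$ act on the fixed bundle of all complex
forms, and their coefficients converge to those of the elliptic operator
$D=\dbar+\dbar^*$. So, for each $k$, the estimate in Sobolev norms
\[
\|\alpha\|_{k+1}\le C_k(\|D\alpha\|_k+\|\alpha\|_0)
\]
also holds for $D_n$ with the constant $2C_k$, once $n$ is large. Thus
$(\alpha_n)$ is bounded in every Sobolev norm, and the theorems of Sobolev and
Ascoli apply.
\end{proof}

\begin{lem}\label{alb}
If $J_n\to J$ and $\dim W(J_n)=2$ for all $n$, then $\dim W(J)=2$. Along a
subsequence, $W(J_n)\to W(J)$ and $a_{J_n}\to a_J$.
\end{lem}

\begin{proof}
By Lemma \ref{cpt}, orthonormal bases of the $S(J_n)$ converge, along a
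subsequence, to an orthonormal pair in $S(J)$. By Lemma \ref{kod}, the classes
of these forms and of their conjugates are bases of $H$ converging to a basis of
$H$. The coordinates of $dy_k$ in these bases converge, hence so do the
representatives $dy_k+df_k$ and the functions $f_k$.
\end{proof}

\section{Appell--Humbert families and isotopies}

We describe the family of \cite{cat04} and \cite{cf05} by means of differential
forms, and prove the two facts about it that we need.

\begin{df}
Put $B_\tau=A_1+\tau A_2$. The {\bf Appell--Humbert space} is
\[
\sB_A=\{(W,\tau)\in\sT_2\times\sT_1 \mid B_\tau\wedge\sigma=0\}.
\]
\end{df}

The equation is the Riemann bilinear relation: it says that $B_\tau$ has no
component of type $(0,2)$ on $Y_W$.

\begin{lem}\label{conn}
The space $\sB_A$ is non empty and connected.
\end{lem}

\begin{proof}
On the space $Q$ of constant real $2$-forms, the product
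$\alpha\cdot\beta=\int_Y\alpha\wedge\beta$ has signature $(3,3)$. The Pl\"ucker
embedding identifies $\sT_2$ with the set of $[\sigma]\in\PP(Q\otimes\C)$ such
that $\sigma\cdot\sigma=0$ and $\sigma\cdot\bar\sigma>0$.

Let $\sN$ be the set of positive definite $3$-dimensional subspaces $N\subset Q$
which are not orthogonal to $A_2$. Choose an orthogonal splitting
$Q=Q_+\oplus Q_-$ into a positive and a negative part. The positive definite
$3$-spaces are the graphs of the linear maps $Q_+\to Q_-$ of norm less than $1$.
From this open convex set we obtain $\sN$ by removing at most an affine subspace
of codimension $3$. So $\sN$ is path connected.

For $(N,\tau)\in\sN\times\sT_1$, the equation $B_\tau\cdot\sigma=0$ defines a
line in the plane $\PP(N\otimes\C)$. It meets the smooth conic
$\sigma\cdot\sigma=0$ in two points, counted with multiplicity, and each of
these gives a point $([\sigma],\tau)$ of $\sB_A$.

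Every point of $\sB_A$ is obtained in this way. Indeed, the real and imaginary
parts of $\sigma$ span a positive plane $P$, and $P^\perp$, which has signature
$(1,3)$, is spanned by its positive vectors. So the positive $3$-spaces
containing $P$ span $Q$, and one of them belongs to $\sN$.

Along a path in $\sN\times\sT_1$ each of the two intersection points can be
followed continuously, being a root of a non zero binary quadratic form. It is
therefore enough to find one pair $(N,\tau)$ for which the two points coincide.

Let $e_1,e_2\in Q_+$ be orthonormal. For large $c$ the matrix
$(A_j\cdot A_k-c^2\delta_{jk})$ is negative definite, so it is the Gram matrix
of two vectors $n_1,n_2\in Q_-$. The pairs $(ce_1+n_1,ce_2+n_2)$ and $(A_1,A_2)$
are both linearly independent and have the same Gram matrix. By Witt's extension
theorem, an isometry of $Q$ carries the first to the second. After changing the
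splitting we may thus assume that $A_k=ce_k+n_k$. For $N=Q_+$ and $\tau=i$ our
line is $(e_1+ie_2)\cdot\sigma=0$, which is tangent to the conic.
\end{proof}

\begin{df}\label{family}
For $(W,\tau)\in\sB_A$ and $\phi\in\overline W$, let $J_{W,\tau,\phi}$ be the
almost complex structure on $M$ whose $(1,0)$-forms are spanned by
\[
\omega_1,\qquad\omega_2,\qquad\eta=\theta_1+\tau\theta_2+\phi .
\]
These structures form the {\bf complete Appell--Humbert family}. We denote by
$\sA$ the set of all structures isotopic to one of them.
\end{df}

Since $d\eta=B_\tau$ has no $(0,2)$-component, $J_{W,\tau,\phi}$ is integrable,
and $\sigma\wedge\eta$ is a closed, nowhere vanishing holomorphic $3$-form. The
curve $T_\tau$ acts holomorphically, so $p$ is a holomorphic principal
$T_\tau$-bundle over $Y_W$. The parameters $(W,\tau,\phi)$ range over a vector
bundle on $\sB_A$. Hence, by Lemma \ref{conn}, {\em $\sA$ is a non empty
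connected subset of $\sC(M)$}.

The next result shows in particular that the image of $\sA$ in $\mathfrak T(M)$
is all of $\sF_A$ (compare \cite[Theorem 6.8]{cat04}).

\begin{prop}\label{normal}
Let $J\in\sC(M)$ and $W\in\sT_2$. If $p:(M,J)\to Y_W$ is holomorphic, then
$J\in\sA$.
\end{prop}

\begin{proof}
Write the action of $T$ additively. For $u:M\to\R^2$ put $\psi_u(x)=x+u(x)$, so
that $\psi_u^*\theta=\theta+du$.

{\em Step 1: we may assume that $J$ is translation invariant on each fibre.}
Given a smooth family of metrics on the fibres, there is a unique $u$, of mean
zero on each fibre, such that both components of $\theta+du$ are harmonic on
each fibre. It is found by inverting the Laplacians of the fibres, so it is
smooth and depends smoothly on the metrics. A fibre $F$ is conformally a torus
$\C/L$, and its harmonic $1$-forms are the constant forms on $\C/L$. The two
forms just found are a basis of $H^1(F,\Z)$. Therefore $\psi_u$ is an affine
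isomorphism from $\C/L$ onto the $T$-orbit $F$, and $\psi_u$ is a diffeomorphism
of $M$.

Now interpolate linearly between the metric $\theta_1^2+\theta_2^2$, for which
$u=0$, and a $J$-Hermitian metric on the fibres. We get an isotopy from the
identity to a fibre preserving diffeomorphism which carries $J$ to a structure
of the required kind.

{\em Step 2.} The $(1,0)$-forms of $J$ are now spanned by $\omega_1,\omega_2$
and
\[
\eta=\theta_1+\tau\theta_2+\beta,\qquad
\beta=b_1\bar\omega_1+b_2\bar\omega_2,
\]
for some smooth functions $\tau:Y\to\sT_1$ and $b_k:M\to\C$. Let
$\partial_1,\partial_2$ be the vertical fields dual to $\theta_1,\theta_2$. The
field $Z=\partial_2-\tau\partial_1$ has type $(0,1)$. By integrability, the form
$\iota_Zd\eta=-d\tau+\sum(Zb_k)\bar\omega_k$ has type $(1,0)$, that is,
\[
\dbar\tau=(Zb_1)\,\bar\omega_1+(Zb_2)\,\bar\omega_2 .
\]
Averaging over the fibres gives $\dbar\tau=0$, so $\tau$ is constant. Then
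$Zb_k=0$: the $b_k$ are holomorphic on each fibre, hence are functions on $Y$.

Integrability now reads $(B_\tau+d\beta)\wedge\sigma=0$. Integrating over $Y$,
we see that the constant form $B_\tau\wedge\sigma$ vanishes, and consequently
$\dbar\beta=0$. Since $H^{0,1}(Y_W)=\overline W$, we have $\beta=\phi+\dbar g$
with $\phi\in\overline W$. Write $g=u_1+\tau u_2$ with $u:Y\to\R^2$. Then
\[
\psi_u^*(\theta_1+\tau\theta_2+\phi)=\eta+\partial g ,
\]
so $J=\psi_u^*J_{W,\tau,\phi}$. The diffeomorphisms $\psi_{tu}$, $0\le t\le1$,
provide the isotopy.
\end{proof}

\begin{cor}\label{crit}
A structure $J\in\sC(M)$ lies in $\sA$ if and only if $W(J)\in\sT_2$ and $a_J$
can be joined to $p$ by a smooth path of submersions $M\to Y$.
\end{cor}

\begin{proof}
Let $J=\psi^*J_{W,\tau,\phi}$ with $\psi\in\Diff^0(M)$. By the uniqueness of the
Albanese map, $W(J)=W$ and $a_J$ is a translate of $p\circ\psi$. So the
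condition is necessary.

Conversely, let $a_t$ be a path of submersions with $a_0=p$ and $a_1=a_J$.
Choose vector fields $v_t$, smooth in $t$, with
$da_t(v_t)=-\partial a_t/\partial t$. Their flow $\chi_t$ satisfies
$a_t\circ\chi_t=p$. Thus $p$ is holomorphic for $\chi_1^*J$, and Proposition
\ref{normal} applies.
\end{proof}

\section{On the small deformations and the limits of the family}

We begin with the only fact about the cohomology of the bundles that will be
used.

\begin{lem}\label{cup}
Let $X=(M,J_{W,\tau,\phi})$. Then $h^{0,1}(X)\le3$. If equality holds, the
product $\Lambda^2H^{0,1}(X)\to H^{0,2}(X)$ is injective.
\end{lem}

\begin{proof}
Translations act trivially on $H^{0,1}(T_\tau)$, so $R^1p_*\hol_X$ is the trivial
line bundle with this fibre. The Leray sequence begins with
\[
0\to\overline W\to H^{0,1}(X)\to H^{0,1}(T_\tau)\cong\C ,
\]
where the last map is restriction to any fibre. This gives the inequality.

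If equality holds, complete $[\bar\omega_1],[\bar\omega_2]$ to a basis by a
class $[\beta]$. The integral of $\eta\wedge\beta$ over a fibre is then a
constant $c\neq0$, and
\[
\int_M(\sigma\wedge\eta)\wedge\bar\omega_1\wedge\bar\omega_2\wedge\beta
=c\int_Y\sigma\wedge\bar\sigma\ne0 .
\]
Since $\sigma\wedge\eta$ is a closed $(3,0)$-form, Stokes' theorem shows that
the product of the three classes is non zero in $H^{0,3}(X)$. Every non zero
element of $\Lambda^2H^{0,1}(X)$ divides a generator of $\Lambda^3H^{0,1}(X)$,
so its image in $H^{0,2}(X)$ is non zero as well.
\end{proof}

\begin{prop}\label{open}
If $J\in\sA$ and $J_n\to J$, then $\dim W(J_n)=2$ for all large $n$.
\end{prop}

\begin{proof}
Otherwise we may assume that $\dim W(J_n)\le1$ for all $n$. By Lemma \ref{kod},
\[
h^{0,1}(M,J_n)\ge4-\dim W(J_n)\ge3 .
\]
By Lemma \ref{cpt}, orthonormal systems of harmonic $(0,1)$-forms for the $J_n$
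converge, along a subsequence, to such a system for $J$. In view of Lemma
\ref{cup} we may therefore assume that
\[
h^{0,1}(M,J_n)=h^{0,1}(M,J)=3,\qquad\dim W(J_n)=1,
\]
and that orthonormal bases $\beta_{n,1},\beta_{n,2},\beta_{n,3}$ of the harmonic
$(0,1)$-forms for $J_n$ converge to such a basis $\beta_1,\beta_2,\beta_3$ for
$J$.

Fix $n$, and let $w$ span $W(J_n)=\ker\pi_{J_n}$. The kernel of
\[
\Lambda^2\pi_{J_n}:\Lambda^2H\to\Lambda^2H^{0,1}(M,J_n)
\]
is $w\wedge H$. A real element of this kernel also lies in $\bar w\wedge H$. As
$w$ and $\bar w$ are independent, it is a multiple of $w\wedge\bar w$. So at
least one of the two independent real forms $A_k$ has non zero image in
$\Lambda^2H^{0,1}(M,J_n)$. On the other hand, its image in $H^{0,2}(M,J_n)$ is
the class of $A_k^{0,2}=\dbar_n\theta_k^{0,1}$, which is zero. We have found a
relation
\[
\sum_{j<l}c_n^{jl}\,\beta_{n,j}\wedge\beta_{n,l}=\dbar_n\gamma_n,
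\qquad 0\ne c_n\in\C^3 .
\]

By the Hodge decomposition we can take the $(0,1)$-form $\gamma_n$ in the image
of $\dbar_n^*$. We rescale the relation so that $|c_n|+\|\gamma_n\|_{L^2}=1$.
Lemma \ref{cpt} gives a subsequence with $c_n\to c$ and $\gamma_n\to\gamma$,
where $|c|+\|\gamma\|_{L^2}=1$ and
\[
\sum_{j<l}c^{jl}\,\beta_j\wedge\beta_l=\dbar\gamma,\qquad
\dbar^*\gamma=0,\qquad\gamma\perp\beta_1,\beta_2,\beta_3 .
\]
By Lemma \ref{cup}, $c=0$. But then $\gamma$ is harmonic and orthogonal to all
harmonic $(0,1)$-forms. So $\gamma=0$ too, a contradiction.
\end{proof}

We turn to limits. A limit of structures in $\sA$ has an Albanese map, by Lemma
\ref{alb}.

\begin{prop}\label{closed}
If $J_n\in\sA$ and $J_n\to J$, then $a_J$ is a submersion.
\end{prop}

\begin{proof}
Write $a_n=a_{J_n}$ and $a=a_J$. By Lemma \ref{alb} we may assume that
$a_n\to a$, and that generators $\sigma_n$ of $\Lambda^2W(J_n)$ converge to a
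generator $\sigma$ of $\Lambda^2W(J)$.

Up to a biholomorphism of $(M,J_n)$ and a translation of $Y$, the map $a_n$ is
the projection of a member of the complete Appell--Humbert family. Let
$T_{\tau_n}$ be its fibre, and let $\eta_n$ be the form of Definition
\ref{family}, transported to $(M,J_n)$. Choose $r_n>0$ such that the nowhere
vanishing holomorphic form
\[
\Omega_n=r_n\,a_n^*\sigma_n\wedge\eta_n
\]
has $L^2$ norm $1$. By Lemma \ref{cpt} we may assume that $\Omega_n\to\Omega$,
where $\Omega$ is a non zero holomorphic $3$-form on $(M,J)$.

{\em Step 1: $\Omega$ has no zero.} This is the argument of Hurwitz's theorem.
Suppose that $\Omega(x)=0$. Take $J$-holomorphic coordinates $z_1,z_2,z_3$
centred at $x$, and let $s$ and $s_n$ be the values of $\Omega$ and $\Omega_n$
on the three fields $\partial/\partial z_k$. The holomorphic function $s$ is not
identically zero. So some complex line contains a small closed disc centred at
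$x$ on whose boundary $s$ has no zero, and $s$ has positive winding number along
this boundary. For large $n$, the $(1,0)$-parts of the $\partial/\partial z_k$
with respect to $J_n$ form a frame along the disc. Hence $s_n$ has no zero on
the disc, and its winding number is $0$. This contradicts $s_n\to s$.

We can thus define vector fields $\xi_n$ and $\xi$, of type $(1,0)$ for $J_n$
and $J$ respectively, by
\[
\iota_{\xi_n}\Omega_n=a_n^*\sigma_n,\qquad\iota_\xi\Omega=a^*\sigma ,
\]
and we have $\xi_n\to\xi$.

{\em Step 2: $\xi$ has no zero.} The field $\xi_n$ is tangent to the fibres of
$a_n$, and $r_n\eta_n(\xi_n)=1$. So the coordinate $z=\int r_n\eta_n$ identifies
each fibre with $\C/L_n$, where $L_n=r_n(\Z+\tau_n\Z)$, and $\xi_n$ with
$\partial/\partial z$. By Fubini's theorem,
\[
\Big|\int_M\Omega_n\wedge\overline\Omega_n\Big|
=2\operatorname{area}(\C/L_n)\int_Y\sigma_n\wedge\bar\sigma_n .
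\]
Both integrals converge, the second one to $\int_Y\sigma\wedge\bar\sigma\ne0$.
Hence the areas are bounded. By Minkowski's theorem there is a non zero
$\lambda_n\in L_n$ with $\pi|\lambda_n|^2\le4\operatorname{area}(\C/L_n)$, and
we may assume that $\lambda_n\to\lambda\in\C$.

Consider the real vector fields $v_n=\lambda_n\xi_n+\overline{\lambda_n\xi_n}$.
Every trajectory of $v_n$ over the time interval $[0,1]$ is a loop, which
represents $\lambda_n\ne0$ in the fundamental group of a fibre. It is therefore
not contractible in $M$. Suppose that $\xi(x)=0$. Then the $v_n$ converge to a
field vanishing at $x$, so the loops starting at $x$ converge uniformly to the
constant loop. For large $n$ they lie in a ball, a contradiction.

It follows that $a^*\sigma=\iota_\xi\Omega$ vanishes nowhere. So the holomorphic
map $a$ has rank $2$ at every point.
\end{proof}

\begin{teo}\label{main}
If $A_1$ and $A_2$ are linearly independent, then $\sF_A$ is a connected
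component of $\mathfrak T(M)$.
\end{teo}

\begin{proof}
By Section 3, the set $\sA$ is non empty and connected, and it is the inverse
image of $\sF_A$ in $\sC(M)$. It remains to show that $\sA$ is open and closed.
If it is not, then, since $\sC(M)$ is metrizable, there is a sequence $J_n\to J$
of one of two kinds:
\begin{enumerate}
\item $J\in\sA$, and $J_n\notin\sA$ for all $n$;
\item $J\notin\sA$, and $J_n\in\sA$ for all $n$.
\end{enumerate}
In both cases $\dim W(J_n)=2$ for large $n$ and $a_J$ is a submersion: we use
Proposition \ref{open} in case (1) and Proposition \ref{closed} in case (2). By
Lemma \ref{alb} we may assume that $W(J_n)\to W(J)$ and $a_{J_n}\to a_J$.

For large $n$, the spaces $W(J_n)$ and $W(J)$ then induce the same orientation
of $Y$, and the straight path from $a_J$ to $a_{J_n}$ consists of submersions.
By Corollary \ref{crit}, $J_n\in\sA$ if and only if $J\in\sA$. This excludes
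both cases.
\end{proof}

\begin{oss}
The Iwasawa manifold satisfies our hypothesis, but not the Pfaffian condition.
At the end of \cite{cf05} it is asked whether a bundle in its family can have
small deformations with $h^1(\hol)=3$ and only one independent closed
holomorphic $1$-form. This is the situation ruled out in Proposition
\ref{open}; the negative answer also follows from \cite{rol09a}. Our argument
makes no claim of versality, and so it is unaffected by the failure of the
Kodaira--Spencer map to be surjective in this example.
\end{oss}

\begin{oss}
The independence of $A_1$ and $A_2$ cannot be dropped from Lemma \ref{conn}. If
$A_2=0$ and $A_1\cdot A_1>0$, the Riemann relation forces $A_1$ to be a definite
$(1,1)$-form on $Y_W$. Both signs occur, as one sees by exchanging $W$ and
$\overline W$, so $\sB_A$ is disconnected. Thus Lemma 3.2 of \cite{cf05}, which
is stated for arbitrary $A$, needs a restriction on $A$. The example lies
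outside the hypotheses of the main theorem of that paper.
\end{oss}

\end{document}
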